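\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\title{The Chern--Yamabe problem and pseudoeffectivity of the canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a compact complex manifold of dimension at least three, we prove
that the Chern--Yamabe problem is solvable in all conformal classes on
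all bimeromorphic models if and only if the canonical bundle is
pseudoeffective. Otherwise the unsolvable classes have nonempty interior
on some model. For uniruled projective manifolds in these dimensions,
and for ruled surfaces over curves of genus at least two, we obtain
K\"ahler metrics in this interior. Balanced examples require no change
of model when the dimension is at least three and some polarization has
negative total scalar curvature. We also prove uniqueness near every
conformal class of degree zero. The proofs rest on a compactness theorem
for small-mass solutions of the supercritical Liouville equation.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

In this paper, we determine the bimeromorphic classes of dimension at
least three in which every Hermitian metric is conformal to one of
constant Chern scalar curvature. We also show that this property fails
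for K\"ahler metrics on projective manifolds of every dimension at least
two, and that the failure survives perturbation of the metric.

Let $M$ be a compact connected complex manifold of dimension $n\ge2$.
For a Hermitian metric
$\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$, put
$$
\Omega=\frac{\omega^{n-1}}{(n-1)!},\qquad d\mu=\frac{\omega^n}{n!},\qquad
L=g^{i\bar j}\partial_i\partial_{\bar j},\qquad
\Ric(\omega)=-\ddb\log\det(g_{k\bar\ell}).
$$
The Chern scalar curvature $R=R(\omega)$ is the trace of $\Ric(\omega)$,
and
\begin{equation}\label{eq:conformal}
R(e^f\omega)=e^{-f}(R-nLf).
\end{equation}
The metric is \emph{balanced} if $d\Omega=0$ and \emph{Gauduchon} if
$\partial\bar\partial\Omega=0$. Each conformal class contains a Gauduchon
metric, unique up to scale~\cite{G77}. Its \emph{degree} is
$$
\Gamma(\Omega)=\int_MR\,d\mu=\int_M\Ric(\omega)\wedge\Omega .
$$
Any other Chern--Ricci form gives the same last integral, so $\Gamma$ is
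a linear function of the $\partial\bar\partial$-closed form $\Omega$.
By the duality theorem of Lamari~\cite{L99}, the canonical bundle $K_M$
is pseudoeffective exactly when no Gauduchon metric has positive degree;
see Yang~\cite[Theorem~1.1]{Y19}.

Angella, Calamai and Spotti~\cite{ACS17} conjectured that every
conformal class contains a metric of constant Chern scalar curvature.
They prove existence, and uniqueness up to scale, when $\Gamma\le0$.
Chen and Wang~\cite{CW26} have recently disproved the conjecture with
one explicit conformal class on a Hopf surface. They show that any
solution inherits the symmetries of their metric and then exclude
solutions of the resulting ordinary differential equation. They also ask
for a geometric criterion for nonexistence. Their example leaves open
whether the conjecture holds on K\"ahler manifolds, for balanced metrics,
where the equation is variational, or for generic conformal classes.

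The conformal Chern--Calabi flow, which is the gradient flow of
$\int_MR^2d\mu$ in a conformal class, is a parabolic approach to
canonical conformal metrics. In dimensions at least three, Chen, Ma and
Sheng~\cite[Theorem~1.2]{CMS26a} prove convergence to a critical metric
under a uniform $L^p$ curvature bound with $p>n$. In~\cite{CMS26b} they
construct finite-time singularities on flat three-tori. A constant
curvature metric exists in those classes. In the classes constructed
below, no conformal flow can converge smoothly to such a metric, whatever
its initial data.

We call a Hermitian metric \emph{stably obstructed} if it has a
$C^\infty$ neighborhood, among all Hermitian metrics, in which no metric
is conformal to one of constant Chern scalar curvature.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected complex manifold of dimension $n\ge3$.
The following are equivalent.
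\begin{enumerate}
\item[(i)] The canonical bundle $K_M$ is pseudoeffective.
\item[(ii)] On every compact complex manifold bimeromorphic to $M$, each
Hermitian conformal class contains a metric of constant Chern scalar
curvature.
\end{enumerate}
If {\rm(i)} fails, finitely many blow-ups of points and smooth curves
turn $M$ into a manifold with a stably obstructed metric.
\end{theorem}

Condition (i) says that $M$ is not uniruled when $M$ is
projective~\cite{BDPP13} or, more generally, K\"ahler~\cite{Ou25}.
In the projective case, K\"ahler conformal classes already detect
uniruledness.

\begin{theorem}\label{thm:kahler}
Let $M$ be a uniruled projective manifold of dimension $n\ge3$, or a
ruled surface over a curve of genus at least two. Then some projective
manifold birational to $M$ carries a stably obstructed K\"ahler metric.
\end{theorem}

The change of model in Theorem~\ref{thm:kahler} cannot be omitted.
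Sha and Wang~\cite{SW26} construct uniruled projective manifolds on which
all K\"ahler metrics have negative degree. For balanced metrics we can
often keep the manifold fixed.

\begin{theorem}\label{thm:balanced}
Let $M$ be a uniruled projective manifold of dimension $n\ge3$ with an
ample divisor $H$ such that $K_M\cdot H^{n-1}>0$. Then $M$ carries a
stably obstructed balanced metric. Every uniruled projective manifold of
dimension $n\ge3$ satisfies this hypothesis after finitely many distinct
points are blown up.
\end{theorem}

Examples include $C\times\PP^{n-1}$, where $C$ is a curve of genus at
least two, and blow-ups of $\PP^n$ at suitable finite sets.
All our obstructed metrics have small positive degree and are close to a
singular metric. The next theorem shows that small degree alone has the
opposite effect.

\begin{theorem}\label{thm:unique}
Let $n\ge2$ and suppose that the conformal class of $\omega_0$ has degree
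zero. Every Hermitian metric sufficiently close to $\omega_0$ in
$C^\infty$ is conformal to a metric of constant Chern scalar curvature,
and that metric is unique up to scale.
\end{theorem}

Existence here is a perturbation argument of the kind used in
\cite[Section~5]{ACS17}. The new assertion is uniqueness among all
conformal factors, including large ones.

\begin{remark}
We do not decide the conjecture on every individual manifold.
The construction needs degrees of both signs, so it does not apply to
$\PP^n$ itself. Among surfaces it covers only the birational classes in
Theorem~\ref{thm:kahler}.
\end{remark}

In positive degree the equation has a term $e^f$ whose integral, the
mass, is proportional to $\Gamma$. We shrink a curve or a divisor $Z$
at the tip of a cone and show that the mass has nowhere to go.
Near $Z$ this follows from a Pohozaev identity. Such identities bound the
mass in the planar mean field equation~\cite{CLMP92} and exclude
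solutions of supercritical Dirichlet problems in tubes~\cite{P93,PPS14}.
A closed manifold has no Dirichlet boundary, and one must also prevent
concentration far from $Z$. In real dimension two, small mass suffices
for this by the theorem of Brezis and Merle~\cite{BM91}. The
higher-dimensional small-energy theorems of Da~Lio~\cite{DL08},
Da~Lio--Hyder~\cite{DLH23} and Fu--Wang--Wang--Wu~\cite{FWWW26} also
assume that the Dirichlet energy is small, and no energy bound is
available here. Proposition~\ref{prop:smallmass} requires only a doubling
condition on the energy. The Pohozaev identity supplies that condition.

Section~\ref{sec:equation} proves the small-mass estimate and
Theorem~\ref{thm:unique}. Section~\ref{sec:models} describes the conical
models, and Section~\ref{sec:localization} proves a nonexistence criterion
for metrics that degenerate to them. Section~\ref{sec:construction}
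constructs such metrics and proves
Theorems~\ref{thm:main}--\ref{thm:balanced}. The computations for the
models and their multipliers are in Appendices~\ref{sec:modelproof}
and~\ref{sec:multiplier}.

\section{The equation and small-mass estimates}\label{sec:equation}

Let $\gamma$ be the Riemannian metric of $\omega$. The symbols $\nabla$,
$\diver$ and $\Delta=\diver\nabla$ refer to its Levi--Civita connection.
Write $d\Omega=\theta\wedge\Omega$ and $b=-\theta^\sharp$. Then
\cite{G84}
$$
Lu\,d\mu=\ddb u\wedge\Omega,\qquad
P:=2L=\Delta+\langle b,\nabla\,\cdot\,\rangle .
$$
The metric is Gauduchon exactly when $\diver b=0$, and the range of $L$
then consists of the functions of mean zero. The normalized Gauduchon
representative depends continuously on the metric in $C^\infty$, since
it is determined by the one-dimensional kernel of $L^*$. Every positive
$(n-1,n-1)$-form is the form $\Omega$ of a unique Hermitian metric, which
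depends smoothly on it~\cite{M82}.

Suppose that $\omega$ is Gauduchon and $\Gamma>0$. If $R(e^f\omega)$ is
constant, integration of \eqref{eq:conformal} shows that it is positive.
Scaling it to $n/2$ gives
\begin{equation}\label{eq:CY}
-Pf=e^f-\tfrac2nR,\qquad \int_Me^fd\mu=\tfrac2n\Gamma .
\end{equation}

For a vector field $V$ define the quadratic form
\begin{equation}\label{eq:Q}
Q_V(X)=\tfrac12(\diver V)|X|^2-\langle\nabla_XV,X\rangle
+\langle b,X\rangle\langle V,X\rangle .
\end{equation}
The difference $(Pv)(Vv)-Q_V(\nabla v)$ is the divergence of
$(Vv)\nabla v-\frac12|\nabla v|^2V$. Hence, for compactly supported $V$,
\begin{equation}\label{eq:pohozaev}
\int(Pv)(Vv)\,d\mu=\int Q_V(\nabla v)\,d\mu .
\end{equation}
If $b=0$, then $2Q_V\,d\mu$ is the Lie derivative of
$\gamma^{-1}\otimes d\mu$. If the flow of $V$ is also holomorphic, this
gives
\begin{equation}\label{eq:Qlie}
Q_V(\nabla v)\,d\mu=\sqrt{-1}\,\partial v\wedge\bar\partial v\wedge\Lie_V\Omega .
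\end{equation}

The following statement is purely Riemannian. Unmarked integrals use the
Riemannian measure.

\begin{proposition}\label{prop:smallmass}
Let $U$ be a connected manifold without boundary of real dimension
$d\ge3$. Suppose that the metrics $\gamma_j$ converge to a metric, and
the vector fields $b_j$ converge, in $C^\infty_{\rm loc}(U)$. Put
$P_j=\Delta_{\gamma_j}+\langle b_j,\nabla\,\cdot\,\rangle$. Let $u_j$ be
smooth solutions of
$$
-P_ju_j=e^{u_j}-h_j,
$$
where $h_j$ is locally uniformly bounded. Assume that
\begin{enumerate}
\item[(a)] $\int_Ue^{u_j}\to0$;
\item[(b)] $u_j-c_j$ is bounded in $L^1_{\rm loc}(U)$ for some constants $c_j$;
\item[(c)] there is a compact $K_0\subset U$ such that, for every compact $K\subset U$,
$$
\int_K|\nabla u_j|^2\le C_KA_j,\qquad A_j:=1+\int_{K_0}|\nabla u_j|^2 .
$$
\end{enumerate}
Then $u_j-c_j$ is locally uniformly bounded.
\end{proposition}

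\begin{proof}
It suffices to bound $u_j$ locally from above. Then $P_ju_j$ is locally
bounded, and (b) and the interior estimate give the conclusion. Suppose
instead that, along a subsequence, the maximum of $u_j$ on some compact
set tends to infinity. Jensen's inequality, (a) and (b) give
$c_j\to-\infty$.

We usually omit $j$. Below, $K$ is an arbitrary compact set. We fix
$r_0\in(0,1)$ so that the balls $B_{4r_0}(x)$, $x\in K$, are normal balls
inside a compact set $K'$. Constants may depend on $K$, but not on $j$
or $x$. Testing the equation with $\zeta^2(u-a)_+$, where $\zeta$ is a
cutoff, gives for every constant $a$ and every $r\le r_0$
\begin{equation}\label{eq:test}
\int_{B_r(x)}e^u(u-a)_+\le
C\int_{B_{2r}(x)}\bigl(|\nabla u|^2+r^{-2}(u-a)^2+1\bigr).
\end{equation}
Taking $a=c_j\le0$ and using (b), (c) and the Poincar\'e inequality, we
obtain, for every compact $K$,
\begin{equation}\label{eq:entropy}
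\int_Ke^uu_+\le C_KA .
\end{equation}

\medskip\noindent\textbf{1. An almost monotone quantity.}
We correct the Pohozaev energy by a mean of $u+2\log r$; a correction of
this type is used in~\cite{HY22}. In normal coordinates $y$ at $x\in K$,
$$
Pu=\partial_a(\gamma^{ab}\partial_bu)+O(|\nabla u|),\qquad
\gamma^{ab}y_b=y_a .
$$
Fix a smooth nonincreasing $\psi\ge0$ which is constant on $[0,1]$,
vanishes on $[2,\infty)$ and satisfies $\psi'^2\le C\psi$. Write
$s=|y|/r$, and normalize $\psi$ so that
$d\nu_r=-r^{-d}s^{-1}\psi'(s)\,dy$ is a probability measure. For
$r\le r_0$ put
\begin{gather*}
D(r)=\tfrac12r^{2-d}\int\psi(s)|\nabla u|^2dy,\qquad
m(r)=r^{2-d}\int\psi(s)e^udy,\\
\bar u(r)=\int u\,d\nu_r,\qquad
p(r)=-r\bar u'(r)=-\int y\cdot\partial u\,d\nu_r .
\end{gather*}
Cauchy--Schwarz, and the equation tested with $\psi(s)\,dy$, give
\begin{equation}\label{eq:mp}
|p|\le C\sqrt D,\qquad |m-p|\le Cr(\sqrt D+1).
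\end{equation}
We may therefore fix $C_0$ so that $W=D-m+C_0$ satisfies
$\frac12(D+1)\le W\le C(D+1)$. Integration by parts gives
\begin{align*}
r^{2-d}\int\psi(s)(y\cdot\partial u)Pu\,dy
&=\int(y\cdot\partial u)^2d\nu_r-rD'+O(r)D,\\
r^{2-d}\int\psi(s)(y\cdot\partial u)e^u\,dy&=rm'-2m .
\end{align*}
By the equation, the sum of these expressions is $O(r)W$. Thus
\begin{equation}\label{eq:Wprime}
rW'\ge p^2-2p-CrW .
\end{equation}
Since $p^2-2p\ge-1$ and $W(r_0)\le CA$, integration gives
$W(r)\le C(A+\log(r_0/r))$. In particular
$\int_0^{r_0}W\,dr\le CA$. Set
$$
z(r)=-\bar u(r)-2\log r,\qquad\text{so that}\qquad rz'=p-2 .
$$
Then \eqref{eq:Wprime} reads $r(W-2z)'\ge(p-2)^2-CrW$, and hence
\begin{equation}\label{eq:monotone}
W(r)+\int_r^{r_0}(p(\varrho)-2)^2\frac{d\varrho}\varrho+2z(r_0)\le2z(r)+CA .
\end{equation}
By (b), $z(r_0)=|c_j|+O(1)$, which is positive for large $j$.

Suppose that $m(\varrho)\le C(\varrho/r)^2$ for all $\varrho\le r$. Then
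\eqref{eq:mp} gives
$u(x)-\bar u(r)=\int_0^rp\,d\varrho/\varrho\le CA$, that is,
\begin{equation}\label{eq:bottom}
z(r)\le-u(x)-2\log r+CA .
\end{equation}

\medskip\noindent\textbf{2. A lower bound for the energy.}
Take points $x_j'$ in a compact set with $u_j(x_j')\to\infty$ and a
small fixed $r_1>0$. Let $x_j$ maximize
$(r_1-\operatorname{dist}(x,x_j'))^2e^{u_j(x)}$ on $B_{r_1}(x_j')$, and
put $r=e^{-u_j(x_j)/2}$. The maximum tends to infinity, so
$e^u\le4r^{-2}$ on $B_{2r}(x_j)$ for large $j$. By \eqref{eq:bottom},
$z(r)\le CA$ at $x_j$. Now \eqref{eq:monotone} gives
\begin{equation}\label{eq:cA}
|c_j|\le CA_j,\qquad\text{and in particular}\quad A_j\to\infty .
\end{equation}

\medskip\noindent\textbf{3. High levels.}
We improve \eqref{eq:entropy} to
\begin{equation}\label{eq:littleo}
\int_Ke^{u_j}(u_j)_+=o(A_j).
\end{equation}
Let $\rho$ be the measure with density $e^u$, and fix a small $\delta>0$.
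In this step $C$ is independent of $\delta$, while $j$ is large depending
on $\delta$. Put $T_0=A/\delta$. By (a), the set $\{u\le T_0\}$
contributes $o(A)$ to \eqref{eq:littleo}.

Call $x\in K$ \emph{good} if
$\rho(B_r(x))\le r^de^{(1+\delta)u(x)}$ for all $r\le2r_0$. By the weak
$L^1$ maximal inequality, the points of $K\cap\{l\le u<l+1\}$ that are
not good have volume at most $C\rho(U)e^{-(1+\delta)l}$. Their total
contribution is at most
$$
C\rho(U)\sum_{l\ge0}(l+1)e^{-\delta l}=o(1).
$$

For $T\ge T_0$, let $F_T$ be the set of good points with $T\le u\le2T$.
Fix $x\in F_T$ and put $r_*=e^{-(1+\delta)u(x)/2}$, so that
$e^{-2T}\le r_*\le e^{-T/2}$. Since $x$ is good, \eqref{eq:bottom}
applies at $r_*$ and gives $z(r_*)\le\delta u(x)+CA\le C\delta T$.
By \eqref{eq:monotone},
\begin{equation}\label{eq:pinch}
\int_{r_*}^{r_0}(p-2)^2\frac{d\varrho}\varrho+z(r_0)\le C\delta T .
\end{equation}
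We integrate $rz'=p-2$ using Cauchy--Schwarz, and then apply
\eqref{eq:monotone} again. This gives
\begin{equation}\label{eq:zW}
|z|+W\le C\sqrt\delta\,T\qquad\text{on }[r_*,r_0].
\end{equation}

If $\delta$ is small, \eqref{eq:pinch} provides a radius
$r=r(x)\in[e^{-T/8},e^{-T/16}]$ with $p(r)\ge3/2$. Since $T$ is large,
\eqref{eq:mp} and \eqref{eq:zW} give $m(r)\ge1$. The part of $B_{2r}(x)$
where $u<T/16$ has $\rho$-measure at most
$Cr^de^{T/16}\le Ce^{-T/16}r^{d-2}$. Therefore
\begin{equation}\label{eq:lowermass}
r^{d-2}\le C\rho\bigl(B_{2r}(x)\cap\{u\ge T/16\}\bigr).
\end{equation}
On the other hand, $\bar u(r)\le C\sqrt\delta\,T+T/4\le T/2$. Apply
\eqref{eq:test} on $B_{10r}(x)$ with $a=\bar u(r)$. The Poincar\'e
inequality and \eqref{eq:zW} yield
\begin{equation}\label{eq:uppermass}
\tfrac T2\,\rho\bigl(B_{10r}(x)\cap\{u\ge T\}\bigr)
\le Cr^{d-2}W(20r)\le C\sqrt\delta\,Tr^{d-2}.
\end{equation}
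By Vitali's lemma there are disjoint balls $B_{2r(x_i)}(x_i)$,
$x_i\in F_T$, such that the balls $B_{10r(x_i)}(x_i)$ cover $F_T$. Summing
\eqref{eq:lowermass} and \eqref{eq:uppermass} gives
$$
\rho(F_T)\le C\sqrt\delta\,\rho\bigl(K'\cap\{u\ge T/16\}\bigr).
$$
Multiply by $2T$ and sum over $T=2^iT_0$, $i\ge0$. The good points with
$u\ge T_0$ contribute at most
$C\sqrt\delta\int_{K'}e^uu_+\le C\sqrt\delta A$, by \eqref{eq:entropy}.
Letting $j\to\infty$ and then $\delta\to0$ proves \eqref{eq:littleo}.

\medskip\noindent\textbf{4. The contradiction.}
The functions $(u_j-c_j)/\sqrt{A_j}$ are bounded in $H^1_{\rm loc}$ and
tend to zero in $L^1_{\rm loc}$. By Rellich's theorem they tend to zero
in $L^2_{\rm loc}$. Choose a cutoff $\zeta$ equal to one on $K_0$, with
support $K$, and test the equation with $\zeta^2(u_j-c_j)$. We find
$$
A_j\le C+C\int_K(u_j-c_j)^2+C\int_Ke^{u_j}(u_j)_++C|c_j|\int_Ke^{u_j}.
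$$
By (a), \eqref{eq:cA} and \eqref{eq:littleo}, the right side is $o(A_j)$.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Consider unit-volume Gauduchon metrics $\omega_j$ converging smoothly to
one of degree zero. We prove the assertion for large $j$.
By~\cite{ACS17} we may assume $\Gamma_j>0$. The mean-zero solutions of
$R_j-nL_j\phi_j=\Gamma_j$ are uniformly bounded. Up to scale, the metrics
of constant curvature are the metrics $e^{\phi_j+v}\omega_j$ with
\begin{equation}\label{eq:meanfield}
-nL_jv=\Gamma_j\left(\frac{e^{\phi_j+v}}{\int_Me^{\phi_j+v}d\mu_j}-1\right),
\qquad\int_Mv\,d\mu_j=0 .
\end{equation}
The inverses of $L_j$ and $L_j^*$ on mean-zero functions are uniformly
bounded in the supremum norm. Since $\Gamma_j\to0$, the contraction
theorem gives exactly one solution with $\|v\|_\infty\le1$ for large $j$.

Let $v_j$ be arbitrary solutions. The right side of \eqref{eq:meanfield}
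has $L^1$ norm at most $2\Gamma_j$, so duality gives
$\|v_j\|_{L^1}\le C\Gamma_j$. Choose $c_j$ so that $\phi_j+v_j+c_j$ solves
\eqref{eq:CY}. Proposition~\ref{prop:smallmass}, with $U=K_0=M$, bounds
$\|v_j\|_\infty$. Equation \eqref{eq:meanfield} then gives
$\|v_j\|_\infty\le C\Gamma_j\le1$, which proves uniqueness.
\end{proof}

\section{Conical models}\label{sec:models}

Let $N\to Z$ be a holomorphic vector bundle over a compact connected
complex manifold, with total space of dimension $n$. We use two types.
\begin{enumerate}
\item[(C)] $n\ge3$, $Z$ is a curve of genus $g$, $N$ is a direct sum of
$n-1$ line bundles of equal degree, and $2g-2>\max\{0,\deg N\}$.
\item[(D)] $n\ge2$, $N$ is a line bundle, $N^{-1}$ is ample, and
$K_Z\cdot c_1(N^{-1})^{n-2}>0$.
\end{enumerate}
Identify $Z$ with the zero section. Given a Hermitian metric on $N$, put
$$
\sigma(v)=|v|^2,\qquad t=\log\sigma,\qquad S_\lambda v=\sqrt\lambda\,v .
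$$
Let $E$ generate the flow $S_{e^s}$, so that $Et=1$.

\begin{lemma}\label{lem:model}
In either case there are a Hermitian metric on $N$, numbers
$0<\alpha<1/2$ and $\kappa>0$, balanced metrics $\widehat\omega$ on $N$
and $\omega_c$ on $N\setminus Z$, and a smooth function $\phi_c$ on
$N\setminus Z$ such that
\begin{equation}\label{eq:cone}
\Lie_E\Omega_c=\alpha\Omega_c,\qquad L_ct=\alpha|\partial t|^2_{\omega_c},\qquad
R(e^{\phi_c}\omega_c)=0,\qquad \diver_cE+E\phi_c=-\kappa .
\end{equation}
In case {\rm(C)}, $\Lie_E\widehat\Omega>0$ on $N$, and there are smooth
real $(n-2,n-2)$-forms $\Psi$ on $N$ and $\Psi_c$ on $N\setminus Z$ with
$$
\widehat\Omega=\ddb\Psi,\qquad \Omega_c=\ddb\Psi_c,\qquad
\lambda^{-\alpha}S_\lambda^*\Psi\longrightarrow\Psi_c .
$$
In case {\rm(D)}, $\eta=\ddb t$ is the pullback of a K\"ahler form on
$Z$. With $\beta=\alpha/(n-1)$, there is a smooth function $G$ on $N$
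such that
$$
\widehat\omega=\eta+\ddb G,\qquad \omega_c=\ddb\sigma^\beta,\qquad
\lambda^{-\beta}S_\lambda^*G\longrightarrow\sigma^\beta .
$$
Both limits hold in $C^\infty_{\rm loc}(N\setminus Z)$ as $\lambda\to\infty$.
\end{lemma}

Appendix~\ref{sec:modelproof} gives explicit formulas, and we always use
the models defined there. The decisive property is the sign in the last
identity of \eqref{eq:cone}. It says that the measure $e^{\phi_c}d\mu_c$
grows toward the vertex, and it comes from the positivity of $K_Z$.

\begin{lemma}\label{lem:multiplier}
Fix $\Lambda\ge2$. Let $J_j$ be complex structures near
$\{\sigma\le\Lambda\}\subset N$ for which $Z$ is a complex submanifold.
Let $\omega_j$ be Hermitian for $J_j$, and suppose that
$(J_j,\omega_j)\to(J_N,\widehat\omega)$ smoothly. For large $j$ there are
vector fields $V_j$, equal to $E$ on $\{\sigma\ge1\}$ and converging
smoothly to $E$, such that $Q_{V_j}\ge0$ on $\{\sigma\le\Lambda\}$ with
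respect to $\omega_j$.
\end{lemma}

In case (C), one can take $V_j=E$, by \eqref{eq:Qlie} and the strict
positivity of $\Lie_E\widehat\Omega$. In case (D) the form $Q_E$
degenerates along $Z$, and $E$ must be corrected. This is done in
Appendix~\ref{sec:multiplier}.

\section{Localization along a submanifold}\label{sec:localization}

Let $Z\subset M$ be a compact connected complex submanifold whose normal
bundle $N$ has type (C) or (D). Choose a smooth tubular neighborhood
$\Phi:\{\sigma<2\}\to M$ which induces the identity on $Z$ and on its
normal bundle. We transfer $\sigma$ and $E$ to $M$ by $\Phi$, and put
$\sigma=2$ outside the tube. Set $\Phi_\lambda=\Phi\circ S_\lambda$.
In holomorphic coordinates $(z,w)$ with $Z=\{w=0\}$, one has
$\Phi(z,v)=(z+O(|v|),v+O(|v|^2))$. Thus $\Phi_\lambda$ tends smoothly to
the identity in the holomorphic coordinates $(z,w/\sqrt\lambda)$, and
\begin{equation}\label{eq:J}
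\Phi_\lambda^*J\longrightarrow J_N\quad\text{in }C^\infty_{\rm loc}(N)
\quad\text{as }\lambda\to0 .
\end{equation}

A sequence of Gauduchon metrics $\omega_j$ on $M$ is \emph{admissible at
scales} $\eps_j\to0$ if the following limits hold locally smoothly.
\begin{enumerate}
\item[(A1)] On $M\setminus Z$, $\omega_j$ converges to a Hermitian metric
$\omega_\infty$, and
$\lambda^{-\alpha}\Phi_\lambda^*\Omega_\infty\to\Omega_c$ on $N\setminus Z$
as $\lambda\to0$.
\item[(A2)] $\eps_j^{-\alpha}\Phi_{\eps_j}^*\Omega_j\to\widehat\Omega$ on $N$.
\item[(A3)] $\lambda_j^{-\alpha}\Phi_{\lambda_j}^*\Omega_j\to\Omega_c$ on
$N\setminus Z$ whenever $\lambda_j\to0$ and $\lambda_j/\eps_j\to\infty$.
\end{enumerate}
By \eqref{eq:J}, the corresponding rescaled metrics converge as well.
Admissibility passes to subsequences. The local length scale of
$\omega_j$ is
$$
\ell_j=(\eps_j+\sigma)^{\alpha/(2n-2)} .
$$

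\begin{proposition}\label{prop:gap}
Let $\omega_j$ be admissible at scales $\eps_j$. If its degrees satisfy
\begin{equation}\label{eq:gap}
\Gamma_j\longrightarrow0,\qquad \Gamma_j/\eps_j^\alpha\longrightarrow+\infty,
\end{equation}
then $\omega_j$ is stably obstructed for all large $j$.
\end{proposition}

We first treat the linear equation on the three limit spaces and on $M$.

\begin{lemma}\label{lem:liouville}
On each of $(M\setminus Z,\omega_\infty)$, $(N,\widehat\omega)$ and
$(N\setminus Z,\omega_c)$, a solution of $L\psi=0$ with
$|\psi|\le C(1+|t|)$ outside a compact set is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:cone},
$L_c\sigma^{-\alpha/2}=-\frac14\alpha^2\sigma^{-\alpha/2}|\partial t|^2<0$.
By (A1), the same function is superharmonic for $\omega_\infty$ near $Z$.
Apply the maximum principle to $\pm\psi-\delta\sigma^{-\alpha/2}$ and let
$\delta\downarrow0$. It follows that the extrema of $\psi$ on
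$\{t\le T\}$ are attained on $\{t=T\}$. This holds for all $T$ on the cone
and for sufficiently negative $T$ on $M\setminus Z$. In the latter case
$\psi$ attains its maximum, so it is constant. On $N$ the statement about
extrema is the usual maximum principle.

On $N$ and on the cone, the annuli $\{|t-T|<1\}$ converge after rescaling
to a fixed annulus as $T\to\infty$. The level sets of $t$ are connected.
Harnack's inequality for $\sup_{t\le T+1}\psi-\psi$ and
$\psi-\inf_{t\le T+1}\psi$ therefore gives a constant $\vartheta<1$ with
$$
\osc_{t\le T}\psi\le\vartheta\,\osc_{t\le T+1}\psi
$$
for all large $T$. The oscillation grows at most linearly, so it vanishes.
\end{proof}

Fix a smooth $\chi\ge0$, not identically zero, supported in
$\{\sigma>1\}$, and put $\chi_j=\chi/\int_M\chi\,d\mu_j$. Let $\phi_j$
solve
\begin{equation}\label{eq:phi}
R_j-nL_j\phi_j=\Gamma_j\chi_j
\end{equation}
and vanish at a fixed point of $M\setminus Z$.

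\begin{lemma}\label{lem:potential}
Under the hypotheses of Proposition~\ref{prop:gap}, one has
$\ell_j|\nabla\phi_j|\le C$ on $M$. Moreover there are $\sigma_0\in(0,1)$
and $\Lambda\ge2$ such that, for large $j$,
\begin{equation}\label{eq:neck}
Q_E(X)\ge\tfrac\alpha4|X|^2,\qquad \diver E+E\phi_j\le-\tfrac\kappa2
\qquad\text{on }\{\Lambda\eps_j\le\sigma\le\sigma_0\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $H_j=\max_M\ell_j|\nabla\phi_j|\to\infty$ along a
subsequence, and let $x_j$ attain the maximum. We may assume one of three
alternatives: $\sigma(x_j)$ is bounded away from zero;
$\sigma(x_j)/\eps_j$ is bounded; or $\lambda_j=\sigma(x_j)$ is as in
(A3). Use (A1), (A2) or (A3), respectively. Equation \eqref{eq:phi} reads
$R_j=nL_j\phi_j$ on $\{\sigma\le1\}$ and is invariant under scaling there.
By elliptic estimates, $(\phi_j-\phi_j(x_j))/H_j$ subconverges locally
smoothly to a nonconstant solution of $L\psi=0$ on the limit space. The
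weighted gradient bound gives a uniform bound for its oscillation on each
unit annulus in the ends. This contradicts Lemma~\ref{lem:liouville}.

If no $\sigma_0,\Lambda$ work, then \eqref{eq:neck} fails along a
subsequence at points $x_j$ for which $\lambda_j=\sigma(x_j)$ is as in
(A3). After rescaling, $\phi_j-\phi_j(x_j)$ subconverges to a solution of
$R_c=nL_c\phi$ on the cone, with $|\phi|\le C(1+|t|)$. By
\eqref{eq:cone}, $\phi_c$ solves the same equation, and $E\phi_c$ is
constant. Lemma~\ref{lem:liouville} shows that $\phi-\phi_c$ is constant.
Hence $\diver E+E\phi_j\to-\kappa$ at $x_j$. Also
$Q_E=\frac\alpha2|\cdot|^2$ on the cone, by \eqref{eq:Qlie}. Thus
\eqref{eq:neck} holds at $x_j$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Suppose that the conclusion fails along a subsequence. By continuity of
the Gauduchon representative, there are Gauduchon metrics $\omega_j'$
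with $\|\Omega_j'-\Omega_j\|_{C^j}\le\eps_j$ whose conformal classes
contain metrics of constant curvature. Since $\alpha<1$, they still
satisfy (A1)--(A3) and \eqref{eq:gap}. We rename them $\omega_j$, and let
$f_j$ solve \eqref{eq:CY}. Then $v_j=f_j-\phi_j$ satisfies
\begin{equation}\label{eq:v}
-P_jv_j=e^{f_j}-\tfrac2n\Gamma_j\chi_j,\qquad
\int_Me^{f_j}=\tfrac2n\Gamma_j .
\end{equation}

\medskip\noindent\textbf{1. The estimate in the tube.}
Define the core, the neck and a fixed annulus by
$$
\mathcal C_j=\{\sigma\le\Lambda\eps_j\},\qquad
\mathcal N_j=\{\Lambda\eps_j\le\sigma\le\sigma_0/2\},\qquad
\mathcal A=\{\sigma_0/2\le\sigma\le\sigma_0\}.
$$
Apply Lemma~\ref{lem:multiplier} to the rescaled metrics in (A2). We
obtain a vector field $V$ on the tube which equals $E$ outside
$\mathcal C_j$ and satisfies $Q_V\ge0$ on $\mathcal C_j$. There we also
have $|\diver V|\le C$ and $|V|\le C\ell_j$, so $|V\phi_j|\le C$.

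Let $\zeta$ be a nonincreasing function of $\sigma$, equal to one for
$\sigma\le\sigma_0/2$ and to zero for $\sigma\ge\sigma_0$. By
\eqref{eq:pohozaev}, \eqref{eq:v} and $V\zeta\le0$,
$$
\int Q_{\zeta V}(\nabla v_j)=-\int\zeta e^{\phi_j}V(e^{v_j})
\le\int\zeta e^{f_j}(\diver V+V\phi_j).
$$
The form $Q_{\zeta V}-\zeta Q_V$ is bounded and supported in
$\mathcal A$. Hence \eqref{eq:neck} gives
\begin{equation}\label{eq:first}
\frac\alpha4\int_{\mathcal N_j}|\nabla v_j|^2
+\frac\kappa2\int_{\mathcal N_j}e^{f_j}
\le C\int_{\mathcal C_j}e^{f_j}+C\int_{\mathcal A}|\nabla v_j|^2 .
\end{equation}

Let $\zeta_1\ge0$ be a fixed function of $\sigma/\eps_j$, equal to one on
$\mathcal C_j$ and to zero for $\sigma\ge2\Lambda\eps_j$. Let $a_j$ be
the mean of $v_j$ on $\{\Lambda\eps_j\le\sigma\le2\Lambda\eps_j\}$. This
connected annulus has length scale $\ell=\eps_j^{\alpha/(2n-2)}$ and
volume $O(\ell^{2n})$, and $|\nabla\zeta_1|+|b_j|\le C/\ell$ on it. Since
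$\diver b_j=0$, the Poincar\'e inequality gives
\begin{align*}
\int_{\mathcal C_j}e^{f_j}\le-\int\zeta_1P_jv_j
&=\int\bigl\langle\nabla\zeta_1,\nabla v_j+(v_j-a_j)b_j\bigr\rangle\\
&\le C\eps_j^{\alpha/2}\Bigl(\int_{\mathcal N_j}|\nabla v_j|^2\Bigr)^{1/2}.
\end{align*}
Young's inequality and \eqref{eq:first} now yield
\begin{equation}\label{eq:tube}
\int_{\mathcal N_j}|\nabla v_j|^2+\int_{\{\sigma\le\sigma_0/2\}}e^{f_j}
\le C\eps_j^\alpha+C\int_{\mathcal A}|\nabla v_j|^2 .
\end{equation}

\medskip\noindent\textbf{2. The estimate away from $Z$.}
Put $c_j=\min_Mv_j$ and $w_j=v_j-c_j\ge0$. Since $P_jv_j<0$ wherever
$\chi=0$, the function $w_j$ vanishes at a point of the support of
$\chi$. Also $P_jw_j\le C\Gamma_j$. On small balls in a compact subset of
$M\setminus Z$, the weak Harnack inequality \cite[Theorem~8.18]{GT01}
therefore gives
$\int_{B_{2r}}w_j\le C(\inf_{B_r}w_j+\Gamma_j)$. A chain of such balls
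shows that
\begin{equation}\label{eq:L1}
\int_Kw_j\le C_K\Gamma_j\qquad\text{for every compact }K\subset M\setminus Z .
\end{equation}

We apply Proposition~\ref{prop:smallmass} to $u_j=f_j$ on
$U=M\setminus Z$. By Lemma~\ref{lem:potential}, $\phi_j$ is bounded in
$C^1_{\rm loc}(U)$. Hypothesis (a) follows from \eqref{eq:v}, and (b)
follows from \eqref{eq:L1}. Hypothesis (c), with
$K_0=\{\sigma\ge\sigma_0/2\}$, follows from \eqref{eq:tube}. We conclude
that
\begin{equation}\label{eq:osc}
|f_j-c_j|\le C_K\qquad\text{on every compact }K\subset M\setminus Z .
\end{equation}
The mass identity in \eqref{eq:v} then gives $e^{c_j}\le C\Gamma_j$, so
$|P_jw_j|\le C_K\Gamma_j$ on $K$. By \eqref{eq:L1} and the interior
gradient estimate, $|\nabla v_j|\le C\Gamma_j$ on $\mathcal A$.

\medskip\noindent\textbf{3. The total mass.}
By \eqref{eq:osc}, the mass of $\{\sigma\ge\sigma_0/2\}$ is at most a
constant times that of $\{\sigma_0/4\le\sigma\le\sigma_0/2\}$. Thus
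\eqref{eq:tube} controls the entire mass:
$$
\tfrac2n\Gamma_j=\int_Me^{f_j}\le C\int_{\{\sigma\le\sigma_0/2\}}e^{f_j}
\le C(\eps_j^\alpha+\Gamma_j^2).
$$
This contradicts \eqref{eq:gap}.
\end{proof}

\section{Gluing and bimeromorphic models}\label{sec:construction}

\subsection{Two geometric criteria}

\begin{proposition}\label{prop:criteria}
Let $Z\subset M$ be a compact connected complex submanifold.
\begin{enumerate}
\item[(i)] Suppose that its normal bundle has type {\rm(C)} and that $M$
has Gauduchon metrics of positive and of negative degree. Then $M$ has a
stably obstructed metric. It can be taken balanced if the two given
metrics are balanced.
\item[(ii)] Suppose that its normal bundle has type {\rm(D)}. Let
$\omega^0,\omega^1$ be smooth closed $(1,1)$-forms on $M$ which are
positive on $M\setminus Z$, pull back to zero on $Z$, and satisfy
$$
c_1(M)\cdot[\omega^0]^{n-1}<0<c_1(M)\cdot[\omega^1]^{n-1}.
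$$
Then $M$ has a stably obstructed K\"ahler metric.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a cutoff $\chi_0$ supported in the tube and equal to one on
$\{\sigma\le1\}$.

(i) As in Fu--Li--Yau~\cite{FLY12}, we glue at the level of
$(n-1,n-1)$-forms. Let $\Omega^+$ be the given form of positive degree,
and let $\Omega^0$ be a convex combination of the two given forms with
degree zero. Transfer $\Psi$ to $M$ by $\Phi$ and define
$$
T_\eps=\ddb\bigl(\chi_0\,\eps^\alpha S_{1/\eps}^*\Psi\bigr)^{n-2,n-2},
$$
where the type is taken in $M$. This form is real, and it is both
$d$-closed and of degree zero. We have
$$
\lambda^{-\alpha}S_\lambda^*(\eps^\alpha S_{1/\eps}^*\Psi)
=(\lambda/\eps)^{-\alpha}S_{\lambda/\eps}^*\Psi .
$$
By Lemma~\ref{lem:model} and \eqref{eq:J}, the forms $T_{\eps_j}$ have
the limits in (A2) and (A3) for every sequence $\eps_j\to0$. Away from
$Z$ they converge to $\ddb(\chi_0\Psi_c)^{n-2,n-2}$, which has the conical
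limit in (A1).

There is therefore $\sigma_1>0$ such that $T_\eps>0$ on
$\{\sigma\le\sigma_1\}$ for all small $\eps$. Otherwise a sequence of
points with $\sigma\to0$ would contradict the positivity of
$\widehat\Omega$ or of $\Omega_c$. On $\{\sigma\ge\sigma_1\}$ the forms
$T_\eps$ are uniformly bounded. Fix $B\ge1$ so that
$B\Omega^0+T_\eps\ge\Omega^0$ on $M$ for small $\eps$, and put
$$
\Omega_j=B\Omega^0+\eps_j^{\alpha/2}\Omega^++T_{\eps_j}.
$$
Every term of a $(2n-2)$-form on $N$ contains at least $2n-4$ fiber
differentials. Thus $\Phi_\lambda^*\Omega^0$ and $\Phi_\lambda^*\Omega^+$
are $O(\lambda^{n-2})=o(\lambda^\alpha)$ in $C^\infty_{\rm loc}$, and the
sequence is admissible. Its degrees are
$\eps_j^{\alpha/2}\Gamma(\Omega^+)$, so Proposition~\ref{prop:gap} applies.

(ii) Put $\omega^s=(1-s)\omega^0+s\omega^1$. Let $s_*$ be the largest
zero of $c_1(M)\cdot[\omega^s]^{n-1}$ in $(0,1)$, and take
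$s_j\downarrow s_*$. The numbers $d_j=c_1(M)\cdot[\omega^{s_j}]^{n-1}$
are positive and tend to zero. Define $\eps_j$ by $\eps_j^\beta=d_j^2$.

Extend the metric of $N$ to $\mathcal O(Z)$. The negative of its
curvature is a closed form $\widetilde\eta$ on $M$ which restricts to
$\eta$ on $Z$. Set
$$
\omega_j=B\omega^{s_j}+\eps_j^\beta\widetilde\eta
+\ddb\bigl(\chi_0\,\eps_j^\beta S_{1/\eps_j}^*G\bigr).
$$
Locally smoothly, $\Phi_\lambda^*\widetilde\eta=\eta+O(\lambda^{1/2})$ and
$\Phi_\lambda^*\omega^s=O(\lambda^{1/2})=o(\lambda^\beta)$. Hence
$\eps_j^{-\beta}\Phi_{\eps_j}^*\omega_j\to\widehat\omega$, and
$\lambda_j^{-\beta}\Phi_{\lambda_j}^*\omega_j\to\omega_c$ for $\lambda_j$
as in (A3). As in (i), the sum of the last two terms of $\omega_j$ is
positive on a fixed neighborhood of $Z$ and bounded outside it. For a
large fixed $B$, the forms $\omega_j$ are K\"ahler and admissible, with
$\omega_\infty=B\omega^{s_*}+\ddb(\chi_0\sigma^\beta)$. Finally
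$$
\Gamma_j=\frac{2\pi B^{n-1}}{(n-1)!}\,d_j+O(d_j^2),\qquad
\eps_j^\alpha\le d_j^2,
$$
so \eqref{eq:gap} holds.
\end{proof}

\subsection{Blowing up many points}

We change the sign of the degree by a standard construction. In a fixed
coordinate ball choose $m$ disjoint balls of radius $r$. Let
$\pi:\widetilde M\to M$ blow up their centers, with exceptional divisors
$F_i$. Fix a cutoff $\zeta$ which equals one on $[0,1/2]$ and is supported
in $[0,1)$. In coordinates centered at the $i$th point, put
$$
\xi_i=\frac1{2\pi}\ddb\left[\zeta\!\left(\frac{|z|}r\right)
\left(\log\frac{|z|^2}{r^2}+\frac{|z|^2}{r^2}\right)\right].
$$
This extends to a smooth closed form on $\widetilde M$ in the
Bott--Chern class of $-F_i$. It is positive over $\{|z|\le r/2\}$ and
bounded by $Cr^{-2}$ elsewhere.

Let $\omega$ be a closed $(1,1)$-form and $\Omega$ a
$\partial\bar\partial$-closed $(n-1,n-1)$-form, both positive on the
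closed coordinate ball. There is $c_0>0$, independent of $r$ and $m$,
such that
\begin{equation}\label{eq:blowupforms}
\pi^*\omega+s\sum_i\xi_i,\qquad \pi^*\Omega+s^{n-1}\sum_i\xi_i^{n-1}
\qquad(0<s\le c_0r^2)
\end{equation}
are positive over that ball. We have
$K_{\widetilde M}=\pi^*K_M+(n-1)\sum F_i$ and $F_i\cdot(-F_i)^{n-1}=1$,
and pulled-back forms of positive degree vanish on $F_i$. Passing to
\eqref{eq:blowupforms} therefore lowers $c_1\cdot[\omega]^{n-1}$,
respectively $\Gamma(\Omega)/2\pi$, by
$$
(n-1)\,m\,s^{n-1}.
$$
We may take $m\asymp r^{-2n}$. The decrease at $s=c_0r^2$ is then
comparable to $r^{-2}$. This proves the following statement.

\begin{lemma}\label{lem:points}
If $r$ is small and $m\asymp r^{-2n}$, the forms
\eqref{eq:blowupforms} have negative degree for $s$ near $c_0r^2$. If the
original form has positive degree, they have positive degree for small
$s$. Here the degree of a closed $(1,1)$-form $\omega$ means
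$c_1\cdot[\omega]^{n-1}$.
\end{lemma}

If $\omega$ is a K\"ahler form in a rational class and $s$ is rational,
the first form in \eqref{eq:blowupforms} represents an ample rational
class, by Kodaira's theorem.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
A uniruled projective manifold has a balanced metric of positive degree,
by Chiose, R\u asdeaconu and \c Suvaina~\cite[Theorem~D]{CRS19}. A K\"ahler
metric in $c_1(H)$ has negative degree. We may assume that $H$ is very
ample. Let $Z$ be a smooth complete intersection of $n-1$ members of
$|H|$. It is connected, its normal bundle is $H|_Z^{\oplus(n-1)}$, and
$$
2g-2=\deg N+K_M\cdot H^{n-1}>\deg N>0 .
$$
Thus $N$ has type (C), and Proposition~\ref{prop:criteria}(i) applies.
The last assertion follows from Lemma~\ref{lem:points}, since blowing up
preserves uniruledness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
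Pseudoeffectivity of the canonical bundle is a bimeromorphic invariant of
compact complex manifolds. Under (i), all degrees on all models are
therefore nonpositive, and \cite{ACS17} gives (ii). It remains to prove
the last assertion of the theorem.

We first create a curve of type (C). Blow up a point, with exceptional
divisor $D_1\cong\PP^{n-1}$. Choose $n-2$ general hypersurfaces of degree
$n+1$ in $D_1$. Let $D_2,\ldots,D_{n-1}$ be the strict transforms of their
affine cones, which are defined near $D_1$. These divisors meet
transversally in a smooth connected curve $Z=\bigcap_iD_i$. If $e$ is its
degree in $D_1$, then $2g-2=(n^2-2n-2)e>0$. The normal bundle is
$\bigoplus_i\mathcal O(D_i)|_Z$, and the degrees $a_i=D_i\cdot Z$ are
$$
(-e,\,(n+1)e,\ldots,(n+1)e).
$$

Two operations produce a configuration of the same kind with an
isomorphic curve. The first blows up a point of $Z$ and takes strict
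transforms. It lowers every $a_i$ by one. The second blows up $Z$,
replaces one chosen $D_l$ by the exceptional divisor, and replaces the
other $D_i$ by their strict transforms. The new intersection is a section
over $Z$ which misses the strict transform of $D_l$. Hence $a_l$ is
unchanged, and $a_i$ becomes $a_i-a_l$ for $i\ne l$.

Initially the $a_i$ take two values which differ by $q=(n+2)e$, and the
larger value is nonnegative. Use the first operation to lower these
values to $-2q$ and $-q$. Then use the second with $a_l=-q$. The entries
$-2q$ and the entry $a_l$ become $-q$, and the remaining entries become
zero. The number of entries with the smaller value has increased by one.
After $n-2$ rounds every $a_i$ equals $-q$, and the normal bundle has
type (C).

The canonical bundle of the resulting manifold is still not
pseudoeffective. By \cite{L99,Y19} there is a Gauduchon metric of
positive degree. Apply Lemma~\ref{lem:points} in a ball disjoint from $Z$
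to obtain degrees of both signs. Proposition~\ref{prop:criteria}(i) now
gives a stably obstructed metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
We first find a projective manifold $X$ birational to $M$, a smooth
connected divisor $Y\subset X$ and an ample rational divisor $H$ with
\begin{equation}\label{eq:pair}
(K_X+Y)\cdot H^{n-1}<0<K_Y\cdot(H|_Y)^{n-2}.
\end{equation}
We then make $Y$ contractible.

\medskip\noindent\textbf{1. Choice of the divisor.}
If $n=2$, take $X=C\times\PP^1$, where $C$ is the base curve, and
$Y=C\times\{0\}$. If $F$ is a fiber of $X\to C$, then $H=Y+2gF$ gives
$(K_X+Y)\cdot H=-2$, and \eqref{eq:pair} holds.

Let $n\ge3$. Since $K_M$ is not pseudoeffective,
\cite[Corollary~1.3.3]{BCHM10} makes $M$ birational to a Mori fiber
space. Thus there is a normal $\mathbb Q$-factorial projective model
$M'$ with a fibration $\varphi:M'\to S$ such that $k=\dim S<n$ and
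$-K_{M'}$ is relatively ample. For $A$ ample on $S$ and small rational
$\delta>0$, the class $H'=\varphi^*A-\delta K_{M'}$ is ample, and
$$
-K_{M'}\cdot H'^{\,n-1}
=\binom{n-1}k\delta^{n-1-k}(-K_{M'})^{n-k}\cdot(\varphi^*A)^k
+O(\delta^{n-k})>0 .
$$
Pull $H'$ back to a projective resolution $X_0$ and perturb it to an
ample class $H_0$ with $K_{X_0}\cdot H_0^{n-1}<0$. Let $X_1$ be the
blow-up of one point of $X_0$, with exceptional divisor $Y_1$. An ample
class $H_1$ close to the pullback of $H_0$ satisfies
$(K_{X_1}+Y_1)\cdot H_1^{n-1}<0$.

Now apply \eqref{eq:blowupforms} to a K\"ahler form in $H_1$, with
$m\asymp r^{2-2n}$ centers lying on $Y_1$. Let $X$ be the blow-up, $Y$
the strict transform of $Y_1$, and $H=\pi^*H_1-s\sum F_i$. Take
$s=cr^2$, with $c\le c_0$ and $r$ rational. Then
\begin{align*}
(K_X+Y)\cdot H^{n-1}&=(K_{X_1}+Y_1)\cdot H_1^{n-1}+(n-2)ms^{n-1},\\
K_Y\cdot(H|_Y)^{n-2}&=K_{Y_1}\cdot(H_1|_{Y_1})^{n-2}+(n-2)ms^{n-2}.
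\end{align*}
The two increments are comparable to $c^{n-1}$ and $c^{n-2}r^{-2}$.
Choosing first $c$ and then $r$ small gives \eqref{eq:pair}.

\medskip\noindent\textbf{2. Contraction of the divisor.}
Replace $H$ by a large multiple, so that $H$ and $H-Y$ are very ample and
\begin{equation}\label{eq:pair2}
(K_X+Y)\cdot H\cdot(H-Y)^{n-2}<0<K_Y\cdot((H-Y)|_Y)^{n-2}.
\end{equation}
Let $s_Y$ define $Y$, and let $s_H$ be a general section of $H$. Let
$\pi:X'\to X$ blow up $\{s_Y=s_H=0\}$, with exceptional divisor $F$. The
strict transform $Z$ of $Y$ is isomorphic to $Y$ and has normal bundle
$(Y-H)|_Y$. By \eqref{eq:pair2}, this bundle has type (D).

Let $u_0,\ldots,u_l$ be a basis of $H^0(X,H-Y)$. The map
$[s_Yu_0:\cdots:s_Yu_l:s_H]$ is a morphism on $X'$ and sends $Z$ to a
point. The section $s_H/s_Y$ embeds $X'\setminus Z$ in the total space of
$H-Y$, and the morphism is the restriction of the standard embedding of
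that total space. The pullback $\omega$ of the Fubini--Study form is
therefore positive on $X'\setminus Z$ and pulls back to zero on $Z$.
Its class is
$$
A=\pi^*H-F=\pi^*(H-Y)+Z .
$$
Since $A\cdot Z=0$ and $K_{X'}=\pi^*(K_X+Y)-Z$, the projection formula
gives
$$
K_{X'}\cdot A^{n-1}=\pi^*(K_X+Y)\cdot A\cdot\pi^*(H-Y)^{n-2}
=(K_X+Y)\cdot H\cdot(H-Y)^{n-2}<0 .
$$
Thus $\omega$ has positive degree. Lemma~\ref{lem:points}, applied in a
ball disjoint from $Z$, gives the two forms required in
Proposition~\ref{prop:criteria}(ii).
\end{proof}

\appendix

\section{Proof of the model construction}\label{sec:modelproof}

The models are of Calabi type~\cite{C79}. Primes denote derivatives in
$t$, and $\tau=\sqrt{-1}\,\partial t\wedge\bar\partial t$. For an integer
$l\ge1$ and $0<s<1$, define $G_{l,s}(t)$ by
$$
G_{l,s}'''=s^3\sigma^l(1+\sigma)^{s-l},\qquad
G_{l,s},\,G_{l,s}',\,G_{l,s}''\to0\quad\text{as }t\to-\infty .
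$$
This function and its first three derivatives are each $\sigma^l$ times
a smooth positive function of $\sigma\ge0$. Dominated convergence gives
$\lambda^{-s}G_{l,s}(t+\log\lambda)\to e^{st}$ locally smoothly as
$\lambda\to\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Call a form on $N\setminus Z$ \emph{basic} if it is pulled back from the
bundle $\PP(N)$ of lines, which has dimension $n-1$. The form
$\xi=\ddb t$ is basic. In each case we shall find a closed basic
$(n-2,n-2)$-form $\Theta$, a volume form $\Upsilon$ on $\PP(N)$ and a
number $a>0$ with
\begin{equation}\label{eq:basic}
(\Ric(\Upsilon)+a\xi)\wedge\Theta=0 .
\end{equation}
We then fix $0<\alpha<\min\{1/2,a/n\}$, and $\Omega_c$ will be a positive
multiple of
\begin{equation}\label{eq:conical}
\ddb\sigma^\alpha\wedge\Theta=\sigma^\alpha(\alpha\xi+\alpha^2\tau)\wedge\Theta .
\end{equation}

These facts imply \eqref{eq:cone}. The first identity there is clear.
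Basic $(n,n)$-forms vanish, so
$\xi\wedge\Omega_c=\alpha\tau\wedge\Omega_c$, which is the second. Define
$\phi_c$ by $e^{n\phi_c}d\mu_c=\sigma^{-a}\tau\wedge\Upsilon$. The
Chern--Ricci form of $e^{\phi_c}\omega_c$ is $\Ric(\Upsilon)+a\xi$, and
its trace vanishes by \eqref{eq:basic}. Finally
$\diver_cE=n\alpha/(n-1)$ and $nE\phi_c+\diver_cE=-a$. Hence the last
identity holds with $\kappa=a/n-\alpha>0$.

\medskip\noindent\textbf{The curve.}
Put $k=n-1\ge2$, and let $q$ be the common degree of the summands of $N$.
Choose a K\"ahler form $\eta$ on $Z$ of area $2\pi$ with
$\Ric(\eta)=(2-2g)\eta$. Give each summand a metric of curvature $q\eta$.
In suitable holomorphic frames, $\sigma=e^{-q\varphi}|w|^2$ with
$\ddb\varphi=\eta$. Thus
$$
\varpi:=\xi+q\eta=\ddb\log|w|^2,\qquad \varpi^k=0,\qquad\eta^2=0 .
$$
The forms $\eta,\varpi,\tau$ are semipositive of ranks $1,k-1,1$, and
their sum is positive. By (C) we can choose $p$ with
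$q_+<p<(2g-2)/k$, where $q_+=\max\{q,0\}$. Set
$$
\Theta=\varpi^{k-1}+p\,\eta\wedge\varpi^{k-2},\qquad
\Upsilon=\eta\wedge\varpi^{k-1},\qquad a=\frac{2g-2-kp}{p-q}>0 .
$$
Since $\Ric(\Upsilon)=(2-2g)\eta+k\varpi$, equation \eqref{eq:basic}
holds. Write $G_l=G_{l,\alpha}$, and define $\Psi_c=\sigma^\alpha\Theta$ and
$$
\Psi=G_k\,\varpi^{k-1}+\bigl(q_+G_k+(p-q_+)G_{k-1}\bigr)\eta\wedge\varpi^{k-2}.
$$
Then $\lambda^{-\alpha}S_\lambda^*\Psi\to\Psi_c$. On $N\setminus Z$,
\begin{align*}
\ddb\Psi={}&\bigl((q_+-q)G_k'+(p-q_+)G_{k-1}'\bigr)\eta\wedge\varpi^{k-1}
+G_k''\,\tau\wedge\varpi^{k-1}\\
&+\bigl(q_+G_k''+(p-q_+)G_{k-1}''\bigr)\tau\wedge\eta\wedge\varpi^{k-2}.
\end{align*}
All three coefficients and their $t$-derivatives are positive. Thus
$\ddb\Psi$ and its Lie derivative along $E$ are positive off $Z$. The
same formula with $G_l$ replaced by $\sigma^\alpha$ shows that
$\ddb\Psi_c>0$.

To examine $Z$, put $\omega_w=\ddb|w|^2$. The coefficients of
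$|w|^{2l}\varpi^{l-1}$ are homogeneous quadratic polynomials in
$w,\bar w$, and $\ddb(|w|^{2l}\varpi^{l-1})=l\,\omega_w^l$. Both $\Psi$
and $\Lie_E\Psi$ have the form
$$
h_1|w|^{2k}\varpi^{k-1}+h_2|w|^{2k-2}\eta\wedge\varpi^{k-2}
$$
with $h_1,h_2$ smooth and positive. They are therefore smooth on $N$.
Along $Z$, applying $\ddb$ gives
$kh_1\omega_w^k+(k-1)h_2\,\eta\wedge\omega_w^{k-1}$, which is positive.

\medskip\noindent\textbf{The divisor.}
Here $\PP(N)=Z$. Choose the metric on $N$ so that $\eta=\xi$ is K\"ahler
on $Z$, and set
$$
\Theta=\eta^{n-2},\qquad
a=\frac{K_Z\cdot c_1(N^{-1})^{n-2}}{c_1(N^{-1})^{n-1}}>0 .
$$
The form $(\Ric(\eta)+a\eta)\wedge\eta^{n-2}$ has integral zero. Solving
a Poisson equation on $Z$ gives $\Upsilon=e^h\eta^{n-1}$ satisfying
\eqref{eq:basic}. With $G=G_{1,\beta}$, we have
\begin{equation}\label{eq:calabi}
\widehat\omega=\eta+\ddb G=(1+G')\eta+G''\tau .
\end{equation}
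This form is smooth and positive on all of $N$, because $G/\sigma$ is
smooth and positive. The cone metric is
$\omega_c=\sigma^\beta(\beta\eta+\beta^2\tau)$, and
$\omega_c^{n-1}=\beta^{n-1}\sigma^\alpha(\eta+\alpha\tau)\wedge\eta^{n-2}$
is a positive multiple of \eqref{eq:conical}.
\end{proof}

\section{The multiplier near a divisor}\label{sec:multiplier}

\begin{proof}[Proof of Lemma~\ref{lem:multiplier} in case {\rm(D)}]
Consider first a smooth divisor $Z$ in any Hermitian manifold. Let
$\mathbf H$ be the trace of its second fundamental form. We claim that
\begin{equation}\label{eq:meancurv}
\mathbf H=b^\perp .
\end{equation}
Deform $Z$ along a normal field $X$. By Wirtinger's inequality, the volume
is at least the integral of $\Omega$, with equality at $Z$. The two first
variations therefore agree. Since the normal spaces are complex,
$\iota_X\Omega$ pulls back to zero on $Z$, and
$$
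-\int_Z\langle\mathbf H,X\rangle\,\Omega=\int_Z\iota_Xd\Omega
=\int_Z\theta(X)\,\Omega .
$$
This proves \eqref{eq:meancurv}.

Let $r$ be the distance to $Z$ and put $\mathbf x=r\nabla r$. Extend the
splitting $X=X^\top+X^\perp$ off $Z$ by parallel transport along normal
geodesics. The expansion of Jacobi fields gives
\begin{align*}
\langle\nabla_X\mathbf x,X\rangle&=|X^\perp|^2+O(r)|X^\top|^2+O(r^2)|X|^2,\\
\diver\mathbf x&=2-\langle\mathbf H,\mathbf x\rangle+O(r^2).
\end{align*}
Set $V_0=\mathbf x+\frac12r^2b$. By \eqref{eq:meancurv},
$\diver V_0=2+O(r^2)$. The correction adds
$\langle\mathbf x,X\rangle\langle b,X\rangle+O(r^2)|X|^2$ to
$\langle\nabla_X\mathbf x,X\rangle$, and this cancels the drift term in
\eqref{eq:Q} up to $O(r^2)|X|^2$. For every smooth function $h$ we obtain
\begin{equation}\label{eq:Qexpansion}
Q_{h(r^2)V_0}(X)=(h(0)+O(r))|X^\top|^2+O(r^2)|X|^2 .
\end{equation}
In particular, the normal block and the mixed block of this quadratic
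form vanish to second order on $Z$.

In the K\"ahler model \eqref{eq:calabi}, one has $b=0$ and
$r=\int_{-\infty}^t\sqrt{G''/2}\,dt$. Thus $r^2/\sigma$ is a smooth
positive function of $\sigma$, and $E=h(r^2)\mathbf x$ for a smooth
positive $h$. The normal part of the splitting is spanned by $\nabla r$
and $J\nabla r$, so it is tangent to the fibers. The eigenvalues of
$\Lie_E\widehat\omega$ relative to $\widehat\omega$ are
$\lambda_1=G''/(1+G')$ horizontally and $\lambda_2=G'''/G''$ vertically.
Hence
\begin{equation}\label{eq:Qmodel}
\begin{split}
2Q_E(X)&=\bigl((n-2)\lambda_1+\lambda_2\bigr)|X^\top|^2+(n-1)\lambda_1|X^\perp|^2\\
&\ge c\bigl(|X^\top|^2+r^2|X^\perp|^2\bigr)
\qquad\text{on }\{\sigma\le\Lambda\}.
\end{split}
\end{equation}

Keep this function $h$, and let $V_j'=h(r^2)V_0$ be formed with the
distance and drift of $\omega_j$. On a fixed neighborhood of $Z$, the
normal exponential maps, the parallel frames and the fields $V_j'$
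converge smoothly to those of the model. In these frames the coefficients
of $Q_{V_j'}$ converge in $C^2$ to those of $Q_E$. By
\eqref{eq:Qexpansion} and Taylor's theorem, the differences of the normal
and mixed blocks are $o(1)r^2$. The difference of the tangential blocks
is $o(1)$. The whole difference is therefore
$o(1)(|X^\top|^2+r^2|X^\perp|^2)$. By \eqref{eq:Qmodel}, there is a fixed
$\sigma_2\in(0,1/2)$ such that $Q_{V_j'}\ge0$ on $\{\sigma\le2\sigma_2\}$
for large $j$.

Finally, interpolate between $V_j'$ and $E$ with a fixed cutoff on
$\{\sigma_2\le\sigma\le2\sigma_2\}$. The resulting fields $V_j$ converge
smoothly to $E$. On $\{\sigma_2\le\sigma\le\Lambda\}$ the form
\eqref{eq:Qmodel} is positive definite, so $Q_{V_j}>0$ there for large $j$.
\end{proof}

\end{document}
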